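\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\w}{\omega}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}

\title{On pseudo-open $s$-images of metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1984 Gruenhage, Michael and Tanaka asked whether the class of pseudo-open $s$-images of metric spaces is preserved by pseudo-open $s$-maps, or by perfect maps. We answer both parts of this question in the affirmative, for all Hausdorff spaces. Moreover, a closed image of a space from this class stays in the class if and only if all fibres have separable boundaries. The proofs rest on a description of the spaces with a point-countable Pytkeev network with sensors: in such a space the points of uncountable character have a point-countable open expansion. We deduce that every Fr\'echet--Urysohn space with a point-countable $cs^\ast$-network has a point-countable $cs$-network, and that a regular space is a pseudo-open $s$-image of a metric space if and only if it is a closed $s$-image of a regular space with a point-countable base. The analogue of the last result for $k$-networks is shown to be false.
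\end{abstract}

\maketitle

\section{Introduction}

Throughout, a space is a Hausdorff topological space and a map is a continuous surjection. A map $f:X\to Y$ is an \emph{$s$-map} if its fibres are separable. It is \emph{pseudo-open} if $f(U)$ is a neighborhood of $y$ whenever $U$ is an open set containing $f^{-1}(y)$. Open maps and closed maps are pseudo-open, and pseudo-open maps are quotient.

Ponomarev \cite{Pon} proved that the open $s$-images of metric spaces are the spaces with a point-countable base. By a theorem of Filippov \cite{Fil}, this class is preserved by bi-quotient $s$-maps, and in particular by perfect maps. Arhangel'skii \cite{Arh66} asked for a description of the quotient $s$-images of metric spaces. Such descriptions were given by Hoshina \cite{Hos}, by Gruenhage, Michael and Tanaka \cite{GMT}, and by Tanaka \cite{Tan}; see \cite{LZ} for a survey of later work. To state them, and for later use, we recall three kinds of networks.

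\begin{definition}\label{d-net}
Let $x$ be a point of a space $X$. A family $\Nn$ of subsets of $X$ is

$\bullet$ a \emph{$cs$-network at $x$} if, given a neighborhood $U$ of $x$ and a sequence $x_n\to x$, some $N\in\Nn$ with $x\in N\subset U$ contains $x_n$ for all but finitely many $n$;

$\bullet$ a \emph{$cs^\ast$-network at $x$} if, for the same data, some $N\in\Nn$ with $x\in N\subset U$ contains $x_n$ for infinitely many $n$;

$\bullet$ (\cite{LLL}) an \emph{$sp$-network} (a strict Pytkeev network with sensors) \emph{at $x$} if, given a neighborhood $U$ of $x$ and a set $A$ with $x\in\overline{A}$, some $N\in\Nn$ satisfies $x\in N\subset U$ and $x\in\overline{N\cap A}$.

\noindent The words ``at $x$'' are omitted when the condition holds at all points.
\end{definition}

If in the last item we only ask that $N\cap A$ be infinite when $x\notin A$, we get the strict Pytkeev networks of Banakh \cite{Ban}, called $cp$-networks by Gabriyelyan and K\c{a}kol \cite{GK}. Thus, at each point,
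\[
\mbox{base}\ \Longrightarrow\ sp\mbox{-network}\ \Longrightarrow\ cp\mbox{-network}\ \Longrightarrow\ cs^\ast\mbox{-network}.
\]

The quotient $s$-images of metric spaces are the sequential spaces with a point-countable $cs^\ast$-network, and the pseudo-open $s$-images are the Fr\'echet--Urysohn spaces among them (see Theorem \ref{t-known}). Filippov's theorem has no analogue for the first class, which is not even preserved by perfect maps (see Example \ref{e-fan}). For the second class the problem was left open in \cite{GMT}.

\begin{question}[{\cite[Question 10.2]{GMT}}]\label{q-GMT}
Are pseudo-open $s$-images of metric spaces preserved by pseudo-open $s$-maps? Are they preserved by perfect maps?
\end{question}

One cannot simply compose the two maps, since a composition of $s$-maps need not be an $s$-map. The answer is easily seen to be positive for maps with countable fibres, and for domains with a point-countable base. Closed maps preserve $k$-spaces with a point-countable $k$-network \cite{LT} (see also \cite{Shi}), but this is a weaker property. Liu, Liu and Lin \cite{LLL} showed that pseudo-open maps send $sp$-networks to $sp$-networks; here point-countability may be lost. As far as we know, neither part of Question \ref{q-GMT} has been answered. Our main result settles both.

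\begin{theorem}\label{t-main}
Let $X$ be a pseudo-open $s$-image of a metric space and let $f:X\to Y$ be a map.
\begin{enumerate}
\item If $f$ is a quotient $s$-map, then $Y$ is a quotient $s$-image of a metric space.
\item If $f$ is a pseudo-open $s$-map or a perfect map, then $Y$ is a pseudo-open $s$-image of a metric space.
\end{enumerate}
\end{theorem}

For closed maps we obtain a criterion.

\begin{theorem}\label{t-closed}
Let $X$ be a pseudo-open $s$-image of a metric space and let $f:X\to Y$ be a closed map. The following are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $Y$ is a pseudo-open $s$-image of a metric space;
\item[{\rm (ii)}] $Y$ has a countable $cs^\ast$-network at each point;
\item[{\rm (iii)}] the boundary of $f^{-1}(y)$ is separable for each $y\in Y$.
\end{enumerate}
\end{theorem}

It is known that a separable regular space with a point-countable $sp$-network has a countable one \cite{LLL}; for Fr\'echet--Urysohn spaces this goes back to \cite{GMT}. Such results describe a separable fibre as a subspace. For Theorem \ref{t-main} we must also control the sets which approach the fibre from outside. This is done by the next theorem, where $E(X)$ denotes the set of points at which $X$ is not first countable.

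\begin{theorem}\label{t-structure}
A space $X$ has a point-countable $sp$-network if and only if the following three conditions hold:
\begin{enumerate}
\item[{\rm (a)}] $X$ has a countable $sp$-network at each point;
\item[{\rm (b)}] there is a point-countable family $\BB$ of open sets which contains a base at each point of $X\setminus E(X)$;
\item[{\rm (c)}] the points $x\in E(X)$ have open neighborhoods $W_x$ such that the set $\{x\in E(X): y\in W_x\}$ is countable for each $y\in X$.
\end{enumerate}
\end{theorem}

Condition (c) is the essential new point. It implies that a separable subspace of $X$ contains only countably many points of $E(X)$. For closed images of separable metric spaces this is a consequence of La\v{s}nev's decomposition theorem \cite{Las}.

Foged \cite{Fog} proved that a regular space is a closed image of a metric space exactly when it is Fr\'echet--Urysohn and has a $\sigma$-hereditarily closure-preserving $k$-network. Gao and Hattori \cite{GH} identified the closed $s$-images of metric spaces with the Fr\'echet--Urysohn $\aleph$-spaces. Theorem \ref{t-structure} leads to a point-countable counterpart of the latter result.

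\begin{theorem}\label{t-rep}
For a regular space $X$ the following are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $X$ is a pseudo-open $s$-image of a metric space;
\item[{\rm (ii)}] $X$ is Fr\'echet--Urysohn and has a point-countable $cs$-network;
\item[{\rm (iii)}] $X$ is a closed $s$-image of a regular space with a point-countable base.
\end{enumerate}
The equivalence of {\rm (i)} and {\rm (ii)} does not require regularity.
\end{theorem}

In contrast, a regular Fr\'echet--Urysohn space with a point-countable $k$-network need not be a closed image of a space with a point-countable base (Example \ref{e-graph}).

Section \ref{s-net} collects the facts about $sp$-networks that we need. Theorem \ref{t-structure} is proved in Section \ref{s-structure}, Theorems \ref{t-main} and \ref{t-closed} in Section \ref{s-maps}, and Theorem \ref{t-rep} in Section \ref{s-rep}. Section \ref{s-ex} contains examples and some questions.

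\section{Point-countable $sp$-networks and separable subspaces}\label{s-net}

For a family $\PP$ of subsets of $X$, a point $x\in X$ and a set $D\subset X$ we write
\[
\PP_x:=\{P\in\PP: x\in P\},\qquad \PP[D]:=\{P\in\PP: P\cap D\neq\emptyset\}.
\]
If $\PP$ is point-countable and $D$ is countable, then $\PP[D]$ is countable. Enumerations of nonempty countable families are indexed by $\w$ and may have repetitions. Taking $A=\{x\}$ in Definition \ref{d-net}, we see that an $sp$-network at $x$ is a network at $x$.

The first lemma is known. Items (ii) and (iii) are special cases of \cite[Remark 2.2 and Proposition 2.3]{GK}, where a family with the property in (ii) is called a $cn$-network at $x$.

\begin{lemma}\label{l-basic}
Let $\Nn$ be a family of subsets of a space $X$ and let $x\in X$.
\begin{enumerate}
\item[{\rm (i)}] If $\Nn$ is an $sp$-network at $x$, then it is a $cs^\ast$-network at $x$. The converse holds if $X$ is Fr\'echet--Urysohn.
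\item[{\rm (ii)}] If $\Nn$ is an $sp$-network at $x$ and $U$ is a neighborhood of $x$, then $\bigcup\{N\in\Nn_x: N\subset U\}$ is a neighborhood of $x$.
\item[{\rm (iii)}] If $\Nn$ is a countable $sp$-network at $x$ and $x\in\overline{A}$, then $x\in\overline{C}$ for some countable $C\subset A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $x_n\to x$. If $x_n=x$ for infinitely many $n$, it suffices to know that $\Nn$ is a network at $x$. Otherwise apply the definition to $A=\{x_n:n\in\w\}\setminus\{x\}$, and note that $x\in\overline{N\cap A}$ forces $N\cap A$ to be infinite. For the converse, apply the $cs^\ast$-property to a sequence in $A$ which converges to $x$.

(ii) Let $W$ be this union. If $x\in\overline{X\setminus W}$, then some $N\in\Nn_x$ with $N\subset U$ meets $X\setminus W$, which is absurd.

(iii) Form $C$ by choosing one point in each nonempty set $N\cap A$, $N\in\Nn$.
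\end{proof}

We use the following published results.

\begin{theorem}\label{t-known}
\begin{enumerate}
\item[{\rm (i)}] {\rm (\cite{GMT,Tan})} A space is a quotient $s$-image of a metric space if and only if it is sequential and has a point-countable $cs^\ast$-network.
\item[{\rm (ii)}] {\rm (\cite{Arh63})} Pseudo-open images of Fr\'echet--Urysohn spaces are Fr\'echet--Urysohn, and every quotient map onto a Fr\'echet--Urysohn space is pseudo-open.
\end{enumerate}
\end{theorem}

Together with Lemma \ref{l-basic}(i) this gives the following reformulation, which also appears in \cite{LLL}.

\begin{corollary}\label{c-known}
A space is a pseudo-open $s$-image of a metric space if and only if it is Fr\'echet--Urysohn and has a point-countable $cs^\ast$-network or, equivalently, a point-countable $sp$-network.
\end{corollary}

\begin{lemma}\label{l-sep}
Let $X$ have a point-countable $sp$-network $\PP$ and let $D\subset X$ be countable. Then $\overline{D}$ has a countable network. In particular, all subspaces of $\overline{D}$ are separable.
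\end{lemma}

\begin{proof}
The definition, applied to $A=D$, shows that the countable family $\PP[D]$ is a network at each point of $\overline{D}$.
\end{proof}

The next lemma is a version of the usual closing-off proof of Mi\v{s}\v{c}enko's theorem \cite{Mis} on compact spaces with a point-countable base.

\begin{lemma}\label{l-hull}
Let $X$ have a point-countable $sp$-network $\PP$ and let $\Nn$ be a countable family of subsets of $X$. Then there is a countable set $D\subset X$ with the following property. Suppose that $N_0,N_1,\ldots\in\Nn$ and that every sequence $(z_j)$ with $z_j\in N_j$ has a cluster point in $X$. Then $\overline{D}$ meets every closed set which meets all the sets $N_j$.
\end{lemma}

\begin{proof}
In $\w$ steps we build a nonempty countable set $D$ such that, for all $N\in\Nn$ and all finite $\FF\subset\PP[D]$, the set $N\setminus\bigcup\FF$ is either empty or meets $D$.

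Let $(N_j)$ be as in the statement. Suppose that a closed set $S$ meets every $N_j$ and misses $\overline{D}$. Put $U:=X\setminus S$ and let $\{P_j\}_{j\in\w}$ enumerate the members of $\PP[D]$ contained in $U$. These sets cover $D$. Since $N_j\not\subset U$, we can choose
\[
z_j\in (D\cap N_j)\setminus (P_0\cup\dots\cup P_j),\qquad j\in\w .
\]
Each $P_i$ contains $z_j$ for only finitely many $j$. In particular, no point occurs infinitely often in the sequence $(z_j)$. Let $z$ be a cluster point of this sequence and put $A:=\{z_j:j\in\w\}\setminus\{z\}$. Then $z\in\overline{A}\subset\overline{D}\subset U$, so some $P\in\PP$ with $P\subset U$ has infinite intersection with $A$. As $A\subset D$, the set $P$ is one of the $P_i$, a contradiction.
\end{proof}

\begin{corollary}\label{c-compact}
In a space with a point-countable $sp$-network every compact set $K$ is separable.
\end{corollary}

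\begin{proof}
Apply Lemma \ref{l-hull} to $\Nn=\{K\}$. Then $\overline{D}$ meets $\{x\}$ for each $x\in K$, and Lemma \ref{l-sep} applies.
\end{proof}

\section{Points of uncountable character}\label{s-structure}

In Lemmas \ref{l-stab}--\ref{l-count} and Proposition \ref{p-key} we fix a space $X$ and a point-countable $sp$-network $\PP$ in $X$. For a finite family $\FF\subset\PP$ put
\[
O(\FF):=\Int\bigcup\FF .
\]

We begin by exhausting the members of $\PP_x$ inside a neighborhood of $x$ by an increasing sequence, and diagonalizing against it. This device is familiar from the study of Pytkeev networks in \cite{Ban,GK}. For $sp$-networks it yields a set which lies, apart from $x$ itself, in the \emph{interior} of a finite union.

\begin{lemma}\label{l-stab}
Let $U$ be a neighborhood of $x\in X$. Let $\Nn$ be a countable family of subsets of $X$ such that each neighborhood of $x$ contains a member of $\Nn$. Then there are $N\in\Nn$ and a nonempty finite family $\FF\subset\PP_x$ such that
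\[
\bigcup\FF\subset U\quad\mbox{and}\quad N\setminus\{x\}\subset O(\FF).
\]
\end{lemma}

\begin{proof}
Write $\Nn=\{N_j\}_{j\in\w}$ and $\{P\in\PP_x:P\subset U\}=\{P_j\}_{j\in\w}$, and put $B_j:=P_0\cup\dots\cup P_j$. If the lemma fails, then for each $j$ there is a point $x_j\in N_j\setminus\{x\}$ with $x_j\notin\Int B_j$. Choose an open set $V_j\ni x_j$ with $x\notin\overline{V_j}$, and put
\[
A:=\bigcup_{j\in\w}(V_j\setminus B_j).
\]
Every $x_j$ belongs to $\overline{A}$, and every neighborhood of $x$ contains some $x_j$. Hence $x\in\overline{A}$, and so $x\in\overline{P_i\cap A}$ for some $i$. But $P_i\subset B_j$ for $j\geq i$. Therefore $P_i\cap A\subset\bigcup_{j<i}V_j$, and the closure of this set does not contain $x$. This is a contradiction.
\end{proof}

Recall that a collection of sets is a \emph{$\Delta$-system with root $\RR$} if any two of them intersect in $\RR$. Every uncountable collection of finite sets contains an uncountable $\Delta$-system.

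\begin{lemma}\label{l-delta}
Let $\{\FF_\alpha\}_{\alpha<\w_1}$ be a $\Delta$-system of distinct finite subfamilies of $\PP$ with root $\RR$. If $y\in O(\FF_\alpha)$ for uncountably many $\alpha$, then $y\in O(\RR)$.
\end{lemma}

\begin{proof}
Otherwise Lemma \ref{l-basic}(iii) gives a countable set $C\subset X\setminus\bigcup\RR$ with $y\in\overline{C}$. Whenever $y\in O(\FF_\alpha)$, some member of $\FF_\alpha\setminus\RR$ meets $C$. The families $\FF_\alpha\setminus\RR$ are pairwise disjoint, so $\PP[C]$ is uncountable, which is impossible.
\end{proof}

To each set $N\subset X$ we attach two objects. Let $\mu(N)$ be the collection of finite families $\FF\subset\PP$ which are minimal, under inclusion, with the property $N\subset O(\FF)$. Further, let
\[
T(N):=\big\{x\in N:\ N\setminus O(\FF)=\{x\}\mbox{ for some finite }\FF\subset\PP\big\}.
\]
The collection $\mu(N)$, its countability, and its use in the proof of (b) below come from the proof of Filippov's theorem given by Burke and Michael \cite{BM}. The set $T(N)$ plays the same role for the points of $E(X)$.

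\begin{lemma}\label{l-count}
For every $N\subset X$, both $\mu(N)$ and $T(N)$ are countable.
\end{lemma}

\begin{proof}
Suppose that $\mu(N)$ is uncountable, and take an uncountable $\Delta$-system in it, with root $\RR$. By Lemma \ref{l-delta}, $N\subset O(\RR)$. This contradicts the minimality of any member of the system other than $\RR$.

Suppose that $T(N)$ is uncountable. Choose distinct points $x_\alpha$ and finite families $\FF_\alpha\subset\PP$ with $N\setminus O(\FF_\alpha)=\{x_\alpha\}$, $\alpha<\w_1$. The families $\FF_\alpha$ are distinct, and we may assume that they form a $\Delta$-system with root $\RR$. Now $x_0\in O(\FF_\alpha)$ for all $\alpha>0$. By Lemma \ref{l-delta}, $x_0\in O(\RR)\subset O(\FF_0)$, contrary to the choice of $\FF_0$.
\end{proof}

\begin{proposition}\label{p-key}
Let $x\in E(X)$. Then the family
\[
\Nn(x):=\{P\in\PP: x\in T(P)\}
\]
is an $sp$-network at $x$.
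\end{proposition}

\begin{proof}
There are only countably many sets $O(\FF)$ with $\FF\subset\PP_x$ finite, so those which contain $x$ do not form a base at $x$. Hence $x$ has a neighborhood $U_0$ such that $x\notin O(\FF)$ for every finite $\FF\subset\PP_x$ with $\bigcup\FF\subset U_0$.

Let $U$ be a neighborhood of $x$ and let $x\in\overline{A}$. The family
\[
\Nn:=\{P\in\PP_x:\ P\subset U\mbox{ and }x\in\overline{P\cap A}\}
\]
is countable, and each neighborhood of $x$ contains one of its members. Apply Lemma \ref{l-stab} to $\Nn$ and $U_0$. We obtain $P\in\Nn$ and a finite $\FF\subset\PP_x$ with $P\setminus\{x\}\subset O(\FF)$ and $x\notin O(\FF)$. Thus $P\setminus O(\FF)=\{x\}$, and $P\in\Nn\cap\Nn(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-structure}]
Let $\PP$ be a point-countable $sp$-network in $X$. Condition (a) is witnessed by the families $\PP_x$.

(b) For a finite $\FF\subset\PP$ put
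\[
V(\FF):=\Int\bigcup\{P\in\PP:\FF\in\mu(P)\}\subset O(\FF),
\]
and let $\BB$ consist of all these sets. If $y\in V(\FF)$, then $\FF\in\bigcup_{P\in\PP_y}\mu(P)$. So $\BB$ is point-countable by Lemma \ref{l-count}.

Let $x\notin E(X)$ and let $U$ be a neighborhood of $x$. Apply Lemma \ref{l-stab} to a countable base $\Nn$ at $x$. The resulting set $\bigcup\FF\subset U$ contains both $x$ and $N\setminus\{x\}$, so $x\in O(\FF)$. Passing to a subfamily, we may assume that $\FF$ is minimal with $x\in O(\FF)$. Then $\FF\in\mu(P)$ for each $P\in\PP_x$ with $P\subset O(\FF)$. By Lemma \ref{l-basic}(ii), the union of these sets $P$ is a neighborhood of $x$. Hence $x\in V(\FF)\subset U$.

(c) For $x\in E(X)$ put $W_x:=\Int\bigcup\Nn(x)$. By Proposition \ref{p-key} and Lemma \ref{l-basic}(ii), $x\in W_x$. If $y\in W_x$, then $x\in\bigcup_{P\in\PP_y}T(P)$, and this set is countable by Lemma \ref{l-count}.

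Conversely, assume (a)--(c). For each $x\in E(X)$ take a countable $sp$-network at $x$ and discard the members not contained in $W_x$. The union of these families and $\BB$ is a point-countable $sp$-network in $X$.
\end{proof}

\begin{corollary}\label{c-sepE}
Let $X$ have a point-countable $sp$-network. Then $F\cap E(X)$ is countable for each separable subspace $F$ of $X$.
\end{corollary}

\begin{proof}
Fix a countable dense subset $D$ of $F$. For each $x\in F\cap E(X)$ the set $W_x$ meets $D$, and each point of $D$ lies in only countably many of these sets.
\end{proof}

\begin{corollary}\label{c-cs}
Every space with a point-countable $sp$-network has a point-countable $cs$-network.
\end{corollary}

\begin{proof}
Let $\PP$ be a point-countable $sp$-network in $X$, and let $\BB$ and $W_x$ be as in Theorem \ref{t-structure}. Add to $\BB$ all sets $\bigcup\FF$, where $x\in E(X)$, the family $\FF\subset\PP_x$ is finite and $\bigcup\FF\subset W_x$. The resulting family is point-countable by (b) and (c), and it contains a base at each point outside $E(X)$.

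Let $x_n\to x\in E(X)$ and let $U$ be a neighborhood of $x$. Apply Lemma \ref{l-stab} to $U\cap W_x$ and to the family of tails $\{x_n:n\geq k\}$, $k\in\w$. We get a set $\bigcup\FF\subset U\cap W_x$ from our family which contains $x$ and a tail.
\end{proof}

\section{Images under $s$-maps and closed maps}\label{s-maps}

\begin{proposition}\label{p-image}
Let $X$ have a point-countable $sp$-network and let $f:X\to Y$ be an $s$-map.
\begin{enumerate}
\item[{\rm (i)}] If $f$ is pseudo-open, then $Y$ has a point-countable $sp$-network.
\item[{\rm (ii)}] If $f$ is quotient, then $Y$ has a point-countable $cs^\ast$-network.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\PP$ be a point-countable $sp$-network in $X$ and let $\BB$ be as in Theorem \ref{t-structure}(b). By Corollary \ref{c-sepE}, each fibre $f^{-1}(y)$ has a countable dense subset $D_y$ which contains $f^{-1}(y)\cap E(X)$. Put $D:=\bigcup_{y\in Y}D_y$ and
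\[
\RR:=\{f(Q\cap D): Q\in\PP\cup\BB\}.
\]
We have $y\in f(Q\cap D)$ if and only if $Q$ meets $D_y$. Hence $\RR$ is point-countable.

\begin{claim}\label{cl-image}
Let $A\subset Y$, let $x\in\overline{f^{-1}(A)}$, and let $V$ be a neighborhood of $y:=f(x)$. Then $y\in R\subset V$ and $y\in\overline{R\cap A}$ for some $R\in\RR$.
\end{claim}

Indeed, $A':=D\cap f^{-1}(A)$ is dense in $f^{-1}(A)$, so $x\in\overline{A'}$. We choose a set $Q$ with
\[
x\in Q\subset f^{-1}(V)\quad\mbox{and}\quad x\in\overline{Q\cap A'},
\]
taking $Q\in\PP$ if $x\in E(X)$, and $Q\in\BB$ otherwise. In the first case $x\in Q\cap D_y$. In the second case $Q$ is an open set meeting $f^{-1}(y)$, so again $Q$ meets $D_y$. Thus $R:=f(Q\cap D)$ satisfies $y\in R\subset V$. Finally, $y\in\overline{f(Q\cap A')}\subset\overline{R\cap A}$, which proves the claim.

(i) Let $y\in\overline{A}$. Then $f^{-1}(y)$ meets $\overline{f^{-1}(A)}$, for otherwise the image of $X\setminus\overline{f^{-1}(A)}$ would be a neighborhood of $y$ disjoint from $A$. By Claim \ref{cl-image}, $\RR$ is an $sp$-network.

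(ii) Let $y_n\to y$. If $y_n=y$ for infinitely many $n$, apply Claim \ref{cl-image} to $A=\{y\}$. Otherwise put $A:=\{y_n:n\in\w\}\setminus\{y\}$. The set $A$ is not closed, while $A\cup\{y\}$ is closed. Since $f$ is quotient, there is $x\in\overline{f^{-1}(A)}\setminus f^{-1}(A)$, and necessarily $f(x)=y$. The set $R$ given by Claim \ref{cl-image} contains infinitely many points of $A$. So $\RR$ is a $cs^\ast$-network.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
By Corollary \ref{c-known}, $X$ is Fr\'echet--Urysohn and has a point-countable $sp$-network.

(1) The space $Y$ is sequential, being a quotient of $X$. It remains to apply Proposition \ref{p-image}(ii) and Theorem \ref{t-known}(i).

(2) A perfect map is pseudo-open, and on $X$ it is an $s$-map by Corollary \ref{c-compact}. So in both cases $f$ is a pseudo-open $s$-map. Then $Y$ is Fr\'echet--Urysohn by Theorem \ref{t-known}(ii), and it has a point-countable $sp$-network by Proposition \ref{p-image}(i). Now apply Corollary \ref{c-known}.
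\end{proof}

We need a standard property of closed maps.

\begin{lemma}\label{l-cluster}
Let $f:X\to Y$ be a closed map. If $f(z_j)\to y$ and $f(z_j)\neq y$ for all $j$, then the sequence $(z_j)$ has a cluster point.
\end{lemma}

\begin{proof}
The image of the closure of $\{z_j:j\in\w\}$ is closed, so this closure contains a point of $f^{-1}(y)$. That point differs from all the $z_j$, and hence it is a cluster point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-closed}]
The implication (i)$\Rightarrow$(ii) follows from Corollary \ref{c-known}.

(ii)$\Rightarrow$(iii) Put $F:=f^{-1}(y)$ and let $\CC$ be a countable $cs^\ast$-network at $y$. Let $\Nn$ consist of the finite intersections of the sets $f^{-1}(C)\setminus F$, $C\in\CC$, and let $D$ be given by Lemma \ref{l-hull}. By Lemma \ref{l-sep} it suffices to show that the boundary of $F$ lies in $\overline{D}$.

Suppose that $x\notin\overline{D}$ is a boundary point of $F$. As $X$ is Fr\'echet--Urysohn, there is a sequence $x_n\to x$ in $X\setminus(F\cup\overline{D})$. After passing to a diagonal subsequence, each $C\in\CC$ contains $f(x_n)$ either for all but finitely many $n$ or for only finitely many $n$. Let $\{C_j\}_{j\in\w}$ enumerate the sets of the first kind. Since $f(x_n)\to y$, every neighborhood of $y$ contains some $C_j$. Put
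\[
N_j:=f^{-1}(C_0\cap\dots\cap C_j)\setminus F\in\Nn .
\]
If $z_j\in N_j$ for all $j$, then $f(z_j)\to y$, and $(z_j)$ has a cluster point by Lemma \ref{l-cluster}. The closed set $\{x\}\cup\{x_n:n\in\w\}$ meets every $N_j$ and misses $\overline{D}$. This contradicts the choice of $D$.

(iii)$\Rightarrow$(i) For $y\in Y$ let $F_y$ be the boundary of $f^{-1}(y)$ if it is nonempty, and a one-point subset of $f^{-1}(y)$ otherwise. Each set $f^{-1}(y)\setminus F_y$ is open, so $X_0:=\bigcup_{y\in Y}F_y$ is closed in $X$. Hence $f|_{X_0}$ is a closed $s$-map onto $Y$. By Corollary \ref{c-known}, the subspace $X_0$ is a pseudo-open $s$-image of a metric space, and Theorem \ref{t-main}(2) applies.
\end{proof}

\section{Closed $s$-images of spaces with a point-countable base}\label{s-rep}

To prove Theorem \ref{t-rep} we replace each point of $X$ by a subset of a Cantor cube of countable weight. The construction is a variant of Pasynkov's partial products \cite{Pas}. Condition (c) of Theorem \ref{t-structure} keeps the number of coordinates over each point countable.

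\begin{proof}[Proof of Theorem \ref{t-rep}]
The equivalence (i)$\Leftrightarrow$(ii) follows from Corollaries \ref{c-known} and \ref{c-cs}, which hold for all Hausdorff spaces. The implication (iii)$\Rightarrow$(i) follows from Corollary \ref{c-known} and Theorem \ref{t-main}(2).

(i)$\Rightarrow$(iii) Let $\PP$ be a point-countable $sp$-network in $X$, and let $\BB$ and $W_x$ be as in Theorem \ref{t-structure}. Let $I$ be the set of all pairs $i=(x,\FF)$ with $x\in E(X)$ and $\FF\subset\PP_x$ finite. For such a pair put $W_i:=W_x$ and $G_i:=O(\FF)$. By (c), the set
\[
I_y:=\{i\in I:y\in W_i\}
\]
is countable for every $y\in X$.

Let $\widetilde Z$ be the set of pairs $(y,\sigma)$, where $y\in X$ and $\sigma:I_y\to\{0,1\}$ satisfies
\begin{equation}\label{e-cons}
y\in G_i\ \Rightarrow\ \sigma(i)=1,\qquad y\notin\overline{G_i}\ \Rightarrow\ \sigma(i)=0\qquad(i\in I_y).
\end{equation}
The projection $p(y,\sigma):=y$ sends $\widetilde Z$ onto $X$, since we may take $\sigma(i)=1$ exactly when $y\in G_i$. Give $\widetilde Z$ the topology generated by the sets $p^{-1}(V)$, with $V$ open in $X$, and the sets
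\[
[i,\varepsilon]:=\{(y,\sigma)\in\widetilde Z: y\in W_i,\ \sigma(i)=\varepsilon\},\qquad i\in I,\ \varepsilon\in\{0,1\}.
\]
Then $p$ is continuous, and the fibre over $y$ is homeomorphic to a subspace of $\{0,1\}^{I_y}$. So all subspaces of the fibres are separable.

The space $\widetilde Z$ is clearly Hausdorff. To see that it is regular, it suffices to find a closed neighborhood of $z=(y,\sigma)$ inside each subbasic neighborhood of $z$. For $p^{-1}(V)$ this follows from the regularity of $X$. For $[i,\varepsilon]$, take an open set $V\ni y$ with $\overline{V}\subset W_i$. Then
\[
p^{-1}(\overline{V})\cap[i,\varepsilon]=p^{-1}(\overline{V})\setminus[i,1-\varepsilon]
\]
is a closed neighborhood of $z$.

Let $Z$ be the subspace of $\widetilde Z$ consisting of the points $(y,\sigma)$ such that either $y\notin E(X)$, or
\begin{equation}\label{e-conv}
\mbox{each neighborhood of $y$ contains some $G_i$ with $i\in I_y$ and $\sigma(i)=1$.}
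\end{equation}

\begin{claim}\label{cl-base}
The space $Z$ has a point-countable base.
\end{claim}

The sets $p^{-1}(B)$, $B\in\BB$, and the sets $[i,\varepsilon]$ form a point-countable family, and so do their finite intersections. It is enough to check that their traces form a subbase of $Z$. Let $z=(y,\sigma)\in Z$ and let $V$ be an open neighborhood of $y$. If $y\notin E(X)$, then $z\in p^{-1}(B)\subset p^{-1}(V)$ for some $B\in\BB$. If $y\in E(X)$, then \eqref{e-conv} and the regularity of $X$ give $i\in I_y$ with $\sigma(i)=1$ and $\overline{G_i}\subset V$. By \eqref{e-cons},
\[
z\in[i,1]\subset p^{-1}(\overline{G_i})\subset p^{-1}(V).
\]
This proves the claim.

\begin{claim}\label{cl-lift}
Let $z_n=(y_n,\sigma_n)\in\widetilde Z$, where $y_n\to y$ and $y_n\neq y$ for all $n$. Then a subsequence of $(z_n)$ converges to a point of $Z\cap p^{-1}(y)$.
\end{claim}

For each $i\in I_y$ the value $\sigma_n(i)$ is defined for all large $n$. Since $I_y$ is countable, we may pass to a subsequence such that, for each $i\in I_y$, the values $\sigma_n(i)$ are eventually equal to a constant $\sigma(i)$. The sets $G_i$ and $X\setminus\overline{G_i}$ are open, so $(y,\sigma)$ satisfies \eqref{e-cons}. Also $z_n\to(y,\sigma)$ in $\widetilde Z$.

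Suppose that $y\in E(X)$ and that $U$ is a neighborhood of $y$. Lemma \ref{l-stab}, applied to the tails of $(y_n)$, gives a finite $\FF\subset\PP_y$ such that $O(\FF)\subset U$ and $y_n\in O(\FF)$ for all large $n$. Then $i:=(y,\FF)$ belongs to $I_y$. By \eqref{e-cons}, $\sigma_n(i)=1$ for all large $n$, and hence $\sigma(i)=1$. So \eqref{e-conv} holds, and the claim is proved.

It remains to show that $p|_Z$ is onto and closed. Every point of $X\setminus E(X)$ lies in $p(Z)$. A point $y\in E(X)$ is not isolated, so it is the limit of a sequence in $X\setminus\{y\}$. Lifting this sequence to $\widetilde Z$ and using Claim \ref{cl-lift}, we get $y\in p(Z)$.

Finally, let $A$ be closed in $Z$ and suppose that $y\in\overline{p(A)}\setminus p(A)$. As $X$ is Fr\'echet--Urysohn, there are $z_n\in A$ with $p(z_n)\to y$. By Claim \ref{cl-lift}, a subsequence converges to a point of $Z$ over $y$. This point belongs to $A$, a contradiction. Thus $p|_Z$ is a closed $s$-map of the regular space $Z$ onto $X$.
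\end{proof}

\section{Examples and open questions}\label{s-ex}

The first three examples use well-known spaces to show that the hypotheses of Theorems \ref{t-main} and \ref{t-closed} are needed.

\begin{example}[{see \cite[\S 9]{GMT}}]\label{e-fan}
In Theorem \ref{t-main} it is not enough that $X$ be a quotient $s$-image of a metric space. Take the topological sum of $[0,1]$ and a family of convergent sequences indexed by $t\in[0,1]$, and identify the limit of the $t$-th sequence with $t$. The resulting space is a finite-to-one quotient of a metric space. Collapsing $[0,1]$ to a point is a perfect map onto the sequential fan with $\mathfrak c$ spines, which has no countable $cs^\ast$-network at its vertex.
\end{example}

\begin{example}\label{e-lind}
Separable fibres cannot be replaced by Lindel\"of fibres, even for closed maps. Let $L$ be the real line with the points of a Bernstein set made isolated \cite{Mich}. This is a regular, Lindel\"of, non-separable space with a point-countable base. Let $f$ be the closed map on $L\times(\w+1)$ which collapses $L\times\{\w\}$ to a point. The only nontrivial fibre is Lindel\"of, non-separable and equal to its boundary. By Theorem \ref{t-closed}, the image is not a pseudo-open $s$-image of a metric space. For related counterexamples see Sakai \cite{Sak}.
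\end{example}

\begin{example}\label{e-psi}
The implication (iii)$\Rightarrow$(i) of Theorem \ref{t-closed} fails for open maps. Let $\Psi=\w\cup\mathcal A$ be the Mr\'owka space of an uncountable almost disjoint family $\mathcal A$ covering $\w$. The natural map from the sum of the convergent sequences $A\cup\{A\}$, $A\in\mathcal A$, onto $\Psi$ is open, and the boundary of each fibre has at most one point. But $\Psi$ is separable and has no countable network. By Lemma \ref{l-sep}, it has no point-countable $sp$-network.
\end{example}

Recall that a family $\PP$ is a \emph{$k$-network} if, for $K$ compact and $U\supset K$ open, there is a finite $\FF\subset\PP$ with $K\subset\bigcup\FF\subset U$. Closed images of spaces with a point-countable base are Fr\'echet--Urysohn and have a point-countable $k$-network \cite{LT}. In view of Foged's theorem and Theorem \ref{t-rep} one might expect the converse. It fails.

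\begin{example}\label{e-graph}
There is a Fr\'echet--Urysohn space $X$ with a point-countable $k$-network and only one non-isolated point which is not a closed image of any space with a point-countable base.
\end{example}

\begin{proof}
Let $[\w_2]^2$ be the set of two-element subsets of $\w_2$, and let $X:=\{\infty\}\cup([\w_2]^2\times\w)$. For $\xi<\w_2$ and $n\in\w$ put
\[
Q(\xi,n):=\{(e,m):\xi\in e,\ m\geq n\}.
\]
All points except $\infty$ are isolated, and a base at $\infty$ consists of the sets
\[
U_\varphi:=\{\infty\}\cup\bigcup_{\xi<\w_2}Q(\xi,\varphi(\xi)),\qquad\varphi:\w_2\to\w .
\]
A set $A\subset X\setminus\{\infty\}$ accumulates at $\infty$ if and only if, for some $\xi$, it meets $Q(\xi,n)$ for all $n$. In that case any points $a_n\in A\cap Q(\xi,n)$ converge to $\infty$. So $X$ is Fr\'echet--Urysohn. The same criterion shows that a set $\{(e_k,m_k):k\in\w\}$ is closed and discrete if the $e_k$ are pairwise disjoint, or if the $m_k$ are bounded.

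The singletons and the sets $Q(\xi,n)$ form a point-countable family. To see that it is a $k$-network, let $K\subset U$ with $K$ compact and $U$ open. If $\infty\notin K$, then $K$ is finite, so we may assume that $U_\varphi\subset U$ for some $\varphi$. Since $K$ contains no infinite closed discrete set, some finite $H\subset\w_2$ meets $e$ for all $(e,m)\in K$. For the same reason $K\setminus\bigcup_{\xi\in H}Q(\xi,\varphi(\xi))$ is finite, as the second coordinates of its isolated points are bounded.

Now suppose that $f:Z\to X$ is a closed map and $\BB$ is a point-countable base of $Z$. For each $a\in X\setminus\{\infty\}$ choose $s(a)\in f^{-1}(a)$. By Lemma \ref{l-cluster} and first countability, for each $e\in[\w_2]^2$ some subsequence of $(s(e,m))_{m\in\w}$ converges to a point $z_e\in Z$.

For $\xi<\w_2$ let $D_\xi$ be the countable set given by Lemma \ref{l-hull} for the family of sets $N_j:=s(Q(\xi,j))$, $j\in\w$. By Lemma \ref{l-cluster}, every sequence of points $z_j\in N_j$ has a cluster point. It follows that
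\begin{equation}\label{e-ze}
z_e\in\overline{D_\xi}\quad\mbox{whenever }\xi\in e .
\end{equation}
Indeed, otherwise a tail of the subsequence converging to $z_e$, together with its limit, would be a closed set which meets all the $N_j$ and misses $\overline{D_\xi}$.

Call $B\in\BB$ \emph{small} if there is a finite set $H_B\subset\w_2$ which meets every $e$ with $z_e\in B$, and fix one such set for each small $B$. The sets
\[
h(\xi):=\bigcup\{H_B: B\in\BB[D_\xi]\mbox{ is small}\}
\]
are countable. Choose $\eta<\w_2$ outside $\w_1\cup\bigcup_{\xi<\w_1}h(\xi)$, then choose $\xi\in\w_1\setminus h(\eta)$, and put $e:=\{\xi,\eta\}$.

No $B\in\BB$ containing $z_e$ is small. Indeed, by \eqref{e-ze} such a set $B$ meets both $D_\xi$ and $D_\eta$. If it were small, then $H_B\subset h(\xi)\cap h(\eta)$ would contain neither $\eta$ nor $\xi$, although $z_e\in B$.

Let $\{B_k\}_{k\in\w}\subset\BB$ be a decreasing base at $z_e$. As no $B_k$ is small, we can choose by induction pairwise disjoint sets $e_k$ with $z_{e_k}\in B_k$. Then choose $m_k$ with $s(e_k,m_k)\in B_k$. The points $s(e_k,m_k)$ converge to $z_e$, so the distinct points $(e_k,m_k)$ converge in $X$. This is impossible, because they form a closed discrete set.
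\end{proof}

We finish with three questions which our methods leave open.

\begin{question}
Which regular Fr\'echet--Urysohn spaces with a point-countable $k$-network are closed images of spaces with a point-countable base?
\end{question}

The regularity of $X$ was used in Claim \ref{cl-base}.

\begin{question}
Is every Hausdorff pseudo-open $s$-image of a metric space a closed $s$-image of a Hausdorff space with a point-countable base?
\end{question}

By Proposition \ref{p-image} and Corollary \ref{c-compact}, perfect maps preserve spaces with a point-countable $sp$-network. By Example \ref{e-fan}, they do not preserve spaces with a point-countable $cs^\ast$-network. The $cp$-networks lie between these two notions.

\begin{question}
Do perfect maps preserve spaces with a point-countable $cp$-network?
\end{question}

\end{document}
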